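\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\dv}{{\rm div}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\bx}{{\bf Q.E.D.}}

\title[Rigidity of Einstein almost cok\"ahler manifolds]{Rigidity of certain classes of Einstein almost cok\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact Einstein almost cok\"ahler manifold of any dimension is cok\"ahler if its canonical almost K\"ahler leaves have $J$-invariant Ricci tensor, or no curvature component of type $(4,0)$, or non-positive sectional curvature. No sign is imposed on the scalar curvature. In particular, the odd-dimensional Goldberg conjecture holds whenever the underlying CR structure is integrable. The proof rests on a Riemannian theorem: a compact Einstein manifold foliated by equidistant Einstein hypersurfaces is Ricci flat and locally a product.
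\end{abstract}

\maketitle

\section{Introduction}

An {\it almost cok\"ahler} (or {\it almost cosymplectic}) structure on a manifold $M^{2n+1}$ consists of a metric $g$, a closed 1-form $\eta$ of unit length, and an orthogonal almost complex structure $J$ on $\ker\eta$ whose fundamental form is closed. Here $J$ is extended by zero on the vector field $\xi$ dual to $\eta$, and the fundamental form is $\om=g(J\cdot,\cdot)$. The integral manifolds of $\ker\eta$ are almost K\"ahler; we call them the {\it leaves}. They need not be compact. The structure is {\it cok\"ahler} if $J$ is parallel, so that $M$ is locally the product of a line and a K\"ahler manifold.

Goldberg \cite{Go} conjectured that compact Einstein almost K\"ahler manifolds are K\"ahler, and Sekigawa \cite{Se} proved this for non-negative scalar curvature. The negative case is the difficult one. In dimension 4 it has been settled under algebraic conditions on the Weyl tensor \cite{AA,Arm}, and these results led to the local classifications of \cite{AAD1,AAD2}. In higher dimensions there are complete counterexamples \cite{ADM}, so a proof has to use compactness.

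The {\it odd-dimensional Goldberg conjecture} considered here states that a compact Einstein almost cok\"ahler manifold is cok\"ahler. Cappelletti-Montano and Pastore \cite{CP} proved it when $\xi$ is a Killing field. Conti and Fern\'andez \cite{CF} proved it when the $*$-scalar curvature is non-negative, and gave a non-compact counterexample. If $\xi$ is not Killing, the scalar curvature is necessarily negative. The content of the conjecture is therefore a non-existence statement for negative Einstein metrics.

In the spirit of \cite{AAD1}, we impose conditions on the curvature $R^L$ of the leaves:

\vspace{0.2cm}
\begin{enumerate}
\item[(i)] the Ricci tensor $\Ric^L$ is $J$-invariant;
\item[(ii)] $R^L(Z_1,Z_2,Z_3,Z_4)=0$ for all vectors $Z_i$ of type $(1,0)$;
\item[(iii)] the sectional curvature is non-positive.
\end{enumerate}

\vspace{0.2cm}
\noindent
K\"ahler leaves satisfy (i) and (ii). For 4-dimensional leaves, these two conditions are $\Ric_0^{\rm anti}=0$ and $W^+_3=0$ in the notation of \cite{AAD1}. We show that any one of the three conditions is enough, in every dimension.

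\begin{theo}\label{th1}
Let $(M,g,\eta,J)$ be a compact Einstein almost cok\"ahler manifold. If the leaves satisfy one of the conditions {\rm (i)}, {\rm (ii)} or {\rm (iii)}, then the structure is cok\"ahler and $g$ is Ricci flat.
\end{theo}

\noindent {\it Remarks.} 1.--- Compactness cannot be replaced by completeness. In every odd dimension greater than 3 there are complete Einstein examples which satisfy all three conditions and are not cok\"ahler (Section 4).

2.--- The leaves are K\"ahler exactly when the CR structure $(\ker\eta,J)$ is integrable, a class studied by Olszak \cite{Ol}. Theorem \ref{th1} proves the conjecture for this class, and also under the third curvature condition of Gray (Corollary \ref{cor1}). Einstein {\it contact} metrics with integrable CR structure were recently treated by Cappelletti-Montano \cite{CM}.

3.--- We do not settle the Goldberg conjecture itself, nor its odd-dimensional version without an additional hypothesis.

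\vspace{0.2cm}

Theorem \ref{th1} is deduced from a statement which involves no symplectic form (Theorem \ref{th2}): on a compact Einstein manifold, a closed 1-form of unit length with Einstein leaves is parallel. The metrics that have to be excluded are locally Einstein extensions in the sense of Alekseevsky and Nikolayevsky \cite{AN}.

The proof has three steps. First, integral formulae reduce each hypothesis to the equation $\na_\xi(\na\xi)=0$. Next, this equation makes every component of every derivative of the curvature an exponential polynomial along the flow of $\xi$. On a compact manifold these components must be constant, and this produces a Killing field on the universal cover which is transverse to the leaves. Finally, a Bochner argument shows that negative Ricci curvature forbids such a field.

\vspace{0.2cm}

Section 2 collects the curvature identities, and Section 3 contains the integral formulae. The complete examples are described in Section 4. The Killing field is constructed in Section 5, where both theorems are proved. All manifolds are connected.

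\section{The curvature tensor of almost cok\"ahler manifolds}

We write $R(X,Y)=[\na_X,\na_Y]-\na_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$, and we identify symmetric 2-tensors with endomorphisms. A superscript $L$ refers to the induced metric on the leaves.

Let $\eta$ be a closed 1-form of unit length on a Riemannian manifold $(M^{m+1},g)$, with dual vector field $\xi$. Then $\na_\xi\xi=0$, and $h=\na\xi$ is symmetric: it is the shape operator of the leaves. Put $H={\rm tr}\,h=\dv\,\xi$, and denote $\na_\xi$ by a dot. The Riccati equation reads
\begin{equation}\label{riccati}
\dot h+h^2+R(\cdot,\xi)\xi=0 .
\end{equation}
Together with the equations of Gauss and Codazzi, it gives, for $X,Y\in\ker\eta$,
\begin{eqnarray}
\Ric(\xi,\xi)&=&-\dot H-|h|^2, \label{ric1}\\
\Ric(\xi,X)&=&(\dv^L h)(X)-dH(X), \label{ric2}\\
\Ric^L(X,Y)&=&\Ric(X,Y)+g((\dot h+Hh)X,Y). \label{ric3}
\end{eqnarray}
Since $\na_\xi\xi=0$, a vector field tangent to the leaves has the same divergence in its leaf as in $M$. When $M$ is compact we may therefore integrate by parts along the leaves in integrals over $M$.

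\begin{Lemma}\label{lem1}
Suppose that $\Ric=-\La g$ and $H=0$. Then
\begin{equation}\label{einstein}
|h|^2=\La,\qquad \dv^L h=0,\qquad \Ric^L=-\La g+\dot h .
\end{equation}
In particular, $\Ric^L$ is a multiple of the metric if and only if $\dot h=0$.
\end{Lemma}
\noindent
{\it Proof:} Use (\ref{ric1})--(\ref{ric3}) and ${\rm tr}\,\dot h=0$. $\bx$

\vspace{0.2cm}

Now let $(g,\eta,J)$ be almost cok\"ahler. The flow of $\xi$ preserves $\eta$ and $\om$, while ${\mathcal L}_\xi g=2h$. Hence ${\mathcal L}_\xi J=-2hJ$. This endomorphism anti-commutes with $J$, and ${\mathcal L}_\xi J=\dot J-hJ+Jh$. We recover the standard relations
\begin{equation}\label{hJ}
hJ=-Jh,\qquad H=0,\qquad \dot J=0 .
\end{equation}

We shall use the following description of the curvature of a leaf. Let $e_1,\dots,e_n$ be a local frame of type $(1,0)$ with $g(e_i,\bar e_j)=\delta_{ij}$, where $g$ is extended complex bilinearly. Repeated indices are summed, and the square norm of an indexed quantity is the sum of the squared moduli of its components. The Nijenhuis tensor of the leaf has, up to a constant factor, the components
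$$N_{ijk}=g([e_j,e_k],e_i)=-N_{ikj}.$$
The condition $d\om=0$ gives
\begin{equation}\label{N}
g(\na^L_{\bar e_i}e_j,e_k)=0,\qquad g(\na^L_{e_i}e_j,e_k)=-N_{ijk}.
\end{equation}
Let $D=\na^L-\frac12J(\na^LJ)$ be the canonical Hermitian connection. We write $D_i$ and $D_{\bar i}$ for covariant derivatives along $e_i$ and $\bar e_i$. By (\ref{N}), the torsion $T$ of $D$ satisfies
\begin{equation}\label{torsion}
T(e_j,\bar e_k)=0,\qquad T(e_j,e_k)=-N_{ljk}\,\bar e_l,
\end{equation}
and the divergence of a vector field $X_ke_k$ is $D_kX_k$. The part of $R^L(X,Y)$ which anti-commutes with $J$ is the exterior $D$-derivative of $\na^L-D$. Thus
\begin{eqnarray}
R^L(e_i,\bar e_l,e_j,e_k)&=&D_{\bar l}N_{ijk}, \label{R31}\\
R^L_{mijk}:=R^L(e_m,e_i,e_j,e_k)&=&D_iN_{mjk}-D_mN_{ijk}. \label{R40}
\end{eqnarray}
Contracting (\ref{R31}), we get
\begin{equation}\label{ricanti}
\Ric^L(e_i,e_j)=-D_{\bar k}(N_{ijk}+N_{jik}).
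\end{equation}

\section{Curvature conditions on the leaves. Preliminary results}

In this section we show that each of the conditions (i)--(iii) forces $\dot h=0$. The first case is pointwise.

\begin{Lemma}\label{lem2}
On an Einstein almost cok\"ahler manifold, the following are equivalent: the condition {\rm (i)}; the equation $\dot h=0$; the Jacobi operator $R(\cdot,\xi)\xi$ commutes with $J$.
\end{Lemma}
\noindent
{\it Proof:} By (\ref{hJ}), $\dot h$ anti-commutes with $J$ and $h^2$ commutes with $J$. Now apply (\ref{einstein}) and (\ref{riccati}). $\bx$

\vspace{0.2cm}

For the condition (ii) we differentiate $|N|^2$ twice along the flow of $\xi$. The computation is that of the second variation of the functional of Blair and Ianu\c{s} \cite{BI}. By (\ref{hJ}), $he_i=B_{ij}\bar e_j$ with $B$ symmetric. Put
$$\dot B_{ij}=g(\dot he_i,e_j),\qquad C_{ijk}=D_jB_{ki}-D_kB_{ji},\qquad v_j=N_{ijk}\bar B_{ik}.$$
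Let $s_1^2,\dots,s_n^2$ be the eigenvalues of the non-negative Hermitian matrix $P=B\bar B$. In a frame which diagonalizes $P$ at the point under consideration, put
$$Q=\sum_{i,j,k}(s_i^2+s_j^2+s_k^2)|N_{ijk}|^2\ \ge 0.$$

\begin{prop}\label{prop1}
On a compact Einstein almost cok\"ahler manifold,
\begin{equation}\label{main}
\int_M\Big(|\dot B|^2+|C|^2+4|v|^2+Q+2\,\re\big(R^L_{mijk}\bar B_{mj}\bar B_{ik}\big)\Big)\,dV_g=0 .
\end{equation}
In particular, the condition {\rm (ii)} implies $\dot h=0$.
\end{prop}
\noindent
{\it Proof:} Fix a point $p$, and identify the nearby leaves with the leaf through $p$ by the flow of $\xi$. We obtain a family of almost K\"ahler structures $(g_t,J_t)$ with the same fundamental form $\om$. Choose the frame $e_i$ on the initial leaf with $De_i=0$ and $P$ diagonal at $p$, and extend it by parallel transport along $\xi$. Since $\dot J=0$, this gives a $g_t$-unitary frame $e_i(t)$ of type $(1,0)$ for $J_t$. From ${\mathcal L}_\xi e_i=-he_i$ we find
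\begin{equation}\label{frame}
e_i(t)=\Big(\delta_{ik}+\frac{t^2}{2}P_{ik}\Big)\tilde e_k+O(t^3),\qquad
\tilde e_k=e_k-\mu_{kl}\bar e_l,\qquad \mu=tB+\frac{t^2}{2}\dot B .
\end{equation}
On vector fields of type $(1,0)$ for $J_t$, the expression
$$g_t([Y,Z],X)=\sqrt{-1}\,\om([Y,Z],X)$$
is tensorial. We evaluate it on the fields $\tilde e_k$, using
$$[\tilde e_j,\tilde e_k]=D_{\tilde e_j}\tilde e_k-D_{\tilde e_k}\tilde e_j-T(\tilde e_j,\tilde e_k).$$
At $p$ we have $D_{\tilde e_j}\tilde e_k=-(D_j\mu_{kl}-\mu_{jm}D_{\bar m}\mu_{kl})\bar e_l$. By (\ref{torsion}), the $(1,0)$-part of the bracket is $O(t^2)$, so its pairing with $\tilde e_i$ is $O(t^3)$. Since $\sqrt{-1}\,\om(\bar e_l,\tilde e_i)=\delta_{il}$, it follows that
\begin{eqnarray*}
\sqrt{-1}\,\om([\tilde e_j,\tilde e_k],\tilde e_i)&=&N_{ijk}-tC_{ijk}-\frac{t^2}{2}(D_j\dot B_{ki}-D_k\dot B_{ji})\\
&&+\,t^2(B_{jm}D_{\bar m}B_{ki}-B_{km}D_{\bar m}B_{ji})+O(t^3).
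\end{eqnarray*}
The first factor in (\ref{frame}) adds $t^2Q+O(t^3)$ to the square norm. As $N_{ijk}$ is skew in $j,k$, the coefficient of $t^2$ in $|N|^2$ is therefore
\begin{equation}\label{second}
\frac12\,\xi(\xi|N|^2)=|C|^2+Q+2\,\re\big(\bar N_{ijk}D_k\dot B_{ij}\big)+4\,\re\big(\bar N_{ijk}B_{jm}D_{\bar m}B_{ki}\big).
\end{equation}
The left-hand side has integral zero, because $\dv\,\xi=0$.

Write $\simeq$ for equality of integrals over $M$. By (\ref{einstein}) we have $\Ric^L(e_i,e_j)=\dot B_{ij}$, so (\ref{ricanti}) yields
\begin{equation}\label{term1}
2\,\re\big(\bar N_{ijk}D_k\dot B_{ij}\big)\simeq-2\,\re\big(\overline{D_{\bar k}N_{ijk}}\,\dot B_{ij}\big)=|\dot B|^2 .
\end{equation}
Next, (\ref{N}) gives
$$(\na^L_{\bar e_l}h)(e_l,e_j)=D_{\bar l}B_{lj},\qquad (\na^L_{e_l}h)(\bar e_l,e_j)=N_{ljm}\bar B_{lm}=v_j .$$
The equation $\dv^Lh=0$ thus becomes $D_{\bar m}B_{jm}=-v_j$, and
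\begin{eqnarray}\nonumber
4\,\re\big(\bar N_{ijk}B_{jm}D_{\bar m}B_{ki}\big)&\simeq&4|v|^2-4\,\re\big(D_mN_{ijk}\,\bar B_{mj}\bar B_{ik}\big)\\ \label{term2}
&=&4|v|^2+2\,\re\big(R^L_{mijk}\bar B_{mj}\bar B_{ik}\big).
\end{eqnarray}
For the last equality, exchange $m$ with $i$ and $j$ with $k$, and use (\ref{R40}). Formula (\ref{main}) follows from (\ref{second})--(\ref{term2}). $\bx$

\vspace{0.2cm}

The case of the condition (iii) does not involve $J$. We adapt the estimate used by Koiso \cite{Ko} for infinitesimal Einstein deformations.

\begin{prop}\label{prop2}
Let $\eta$ be a harmonic 1-form of unit length on a compact Einstein manifold. If the leaves have non-positive sectional curvature, then $\dot h=0$.
\end{prop}
\noindent
{\it Proof:} Along the flow of $\xi$, the metric of the leaves varies by $2h$, which is trace-free and divergence-free by Lemma \ref{lem1}. The variation formula for the Ricci tensor \cite[Theorem 1.174]{Be} gives
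$${\mathcal L}_\xi\Ric^L=(\na^L)^*\na^Lh+\Ric^L\circ h+h\circ\Ric^L-2\mathring{R}^Lh,$$
where $\mathring{R}^L$ is the action of the curvature on symmetric tensors, normalized by $\mathring{R}^Lg=\Ric^L$. By (\ref{einstein}) we obtain
$$\ddot h=\na_\xi\Ric^L=(\na^L)^*\na^Lh-2\mathring{R}^Lh .$$
Since $|h|^2$ is constant, $\langle\ddot h,h\rangle=-|\dot h|^2$, and hence
\begin{equation}\label{stab}
\int_M\Big(|\dot h|^2+|\na^Lh|^2-2\langle\mathring{R}^Lh,h\rangle\Big)\,dV_g=0 .
\end{equation}
In a real orthonormal frame, the Ricci identity and $\dv^Lh=0$ give
$$\int_M|\na^Lh|^2\ \ge\ \int_M\na^L_ah_{bc}\,\na^L_bh_{ac}=\int_M\langle\mathring{R}^Lh-\Ric^L\circ h,\,h\rangle .$$
Let $h_a$ be the eigenvalues of $h$ on $\ker\eta$, and let $K_{ab}$ be the sectional curvatures of the leaf in an eigenbasis. Then
$$\langle\mathring{R}^Lh+\Ric^L\circ h,\,h\rangle=\sum_{a<b}K_{ab}(h_a+h_b)^2\le0 .$$
Substituting in (\ref{stab}), we get $\int_M|\dot h|^2\le0$. $\bx$

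\section{Examples of complete Einstein almost cok\"ahler manifolds}

The results of Section 3 do not finish the proof, because the equation $\dot h=0$ has complete solutions with $h\ne0$. We describe one explicitly, without claiming that it is new; compare \cite{AN,CF}. On ${\mathbb R}^5=\{(t,r,x,y,z)\}$, put $\sigma=dz+2x\,dy$ and
\begin{eqnarray}
g&=&dt^2+dr^2+e^{4r}\sigma^2+e^{2r+2at}dx^2+e^{2r-2at}dy^2,\qquad a=\sqrt3, \label{example}\\ \nonumber
\eta&=&dt,\qquad \om=e^{2r}(dr\wedge\sigma+dx\wedge dy)=\tfrac12\,d(e^{2r}\sigma).
\end{eqnarray}

\begin{prop}\label{prop3}
These data define a complete almost cok\"ahler structure with $\Ric=-6g$. Its leaves are K\"ahler and negatively curved, and it is not cok\"ahler.
\end{prop}
\noindent
{\it Proof:} The metric is left-invariant on a solvable Lie group, hence complete. The leaf $t=0$ is the complex hyperbolic plane in horospherical coordinates, with holomorphic sectional curvature $-4$, K\"ahler form $\om$ and Einstein constant $-6$. The substitution $(x,y)\mapsto(e^{at}x,e^{-at}y)$ preserves $\sigma$ and $\om$, and identifies every other leaf with this one.

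Let $E_1,\dots,E_4$ be the frame of the leaves dual to $dr$, $e^{2r}\sigma$, $e^{r+at}dx$, $e^{r-at}dy$. It diagonalizes $h$, with constant eigenvalues $(h_1,\dots,h_4)=(0,0,a,-a)$. Thus $H=0$, and $\dot h=0$ because the frame is parallel along $\xi$. Moreover,
$$(\dv^Lh)(E_b)=\sum_c(h_b-h_c)\,g([E_c,E_b],E_c).$$
All terms vanish unless $b=1$, and then the sum is $-a+a=0$. By (\ref{ric1})--(\ref{ric3}), $g$ is Einstein, since $|h|^2=2a^2=6$. Finally, $\xi$ is not parallel. $\bx$

\vspace{0.2cm}
\noindent
{\bf Remark 1.} (a) Products with complex hyperbolic spaces of Einstein constant $-6$ give complete examples satisfying (i)--(iii) in all odd dimensions greater than 5. Products with the rescaled strictly almost K\"ahler Einstein manifolds of \cite{ADM} give examples which satisfy (i) and whose leaves are not K\"ahler.

(b) The field $X=\frac{\partial}{\partial t}-ax\frac{\partial}{\partial x}+ay\frac{\partial}{\partial y}$ is Killing for (\ref{example}), preserves $\eta$, and satisfies $\eta(X)=1$. We show next that such a field would exist on the universal cover of any compact solution of $\dot h=0$.

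\section{Rigidity results}

Throughout this section $(M,g)$ is compact, $\eta$ is a closed 1-form of unit length, and $\theta_t$ is the flow of $\xi$. We use the same letters for the lifts of these objects to the universal cover $\widetilde M$. The deck group is denoted by $\Gamma$.

\begin{Lemma}\label{lem3}
If $\dot h=0$, then all the tensors $\na^kR$ and $\na^k\eta$, $k\ge0$, are parallel along the orbits of $\xi$.
\end{Lemma}
\noindent
{\it Proof:} Let $U$ be a coordinate neighbourhood of a point $p$ in its leaf. The map $(t,x)\mapsto\theta_t(x)$ is a local diffeomorphism from ${\mathbb R}\times U$ to $M$. It pulls $\eta$ back to $dt$, and $g$ back to a metric $dt^2+g_t$ with $\frac{\partial}{\partial t}g_t=2g_t(h\cdot,\cdot)$. As an endomorphism, $h$ satisfies ${\mathcal L}_\xi h=\dot h=0$. Its matrix $A(x)$ is therefore independent of $t$, and
\begin{equation}\label{exp}
g_t=g_0(e^{2tA(x)}\cdot,\cdot).
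\end{equation}

Let ${\mathcal E}$ be the algebra of linear combinations of the functions $t^je^{ct}$, with $j\ge0$ an integer and $c$ {\it real}. For $x$ near $p$ we have
$$e^{tA(x)}=\frac{1}{2\pi\sqrt{-1}}\oint e^{t\zeta}\,(\zeta-A(x))^{-1}\,d\zeta,$$
along a contour surrounding the spectrum of $A(p)$. Every $x$-derivative of $(\zeta-A(x))^{-1}$ at $p$ is a rational function of $\zeta$ whose poles are eigenvalues of $A(p)$. These are real, since $h$ is symmetric. By the residue theorem, all $x$-derivatives of $e^{tA(x)}$ at $p$ have entries in ${\mathcal E}$.

By (\ref{exp}), all partial derivatives of the metric and of its inverse belong to ${\mathcal E}$ along the line ${\mathbb R}\times\{p\}$. So do the coordinate components of $\na^kR$ and $\na^k\eta$. If $E_1,\dots,E_m$ is an orthonormal basis of $T_pU$, then $\xi$ and the vectors $e^{-tA(p)}E_a$ form a parallel orthonormal frame along this line. The components of $\na^kR$ and $\na^k\eta$ in this frame again belong to ${\mathcal E}$, and they are bounded because $M$ is compact.

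An element of ${\mathcal E}$ which is bounded on ${\mathbb R}$ has no positive exponent and no negative exponent. It is then a bounded polynomial, hence a constant. $\bx$

\vspace{0.2cm}

Let $G$ be the Lie group of isometries of $\widetilde M$ which preserve $\eta$. We view its Lie algebra ${\mathfrak g}$ as an algebra of Killing fields. Note that $\Gamma\subset G$.

\begin{prop}\label{prop4}
Suppose that $g$ is Einstein, $H=0$ and $\dot h=0$. Then there is $X\in{\mathfrak g}$ with $\eta(X)=1$. Consequently, ${\mathfrak g}$ contains a non-zero abelian ideal which is invariant under $\Gamma$.
\end{prop}
\noindent
{\it Proof:} An Einstein metric is real analytic in harmonic coordinates \cite{DK}. The form $\eta$ is harmonic, so it is analytic as well. We use the following classical fact \cite[Ch.~VI, \S\S6--7]{KN}: on a complete, simply connected, analytic Riemannian manifold, a linear isometry between two tangent spaces which preserves $\na^kR$ for all $k\ge0$ is the differential of a unique global isometry.

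Fix $p\in\widetilde M$, and let $\tau_t$ be parallel transport from $p$ to $\theta_t(p)$ along the orbit of $\xi$. By Lemma \ref{lem3}, there is an isometry $f_t$ whose differential at $p$ is $\tau_t$. By the same lemma, $f_t^*\eta$ and $\eta$ have the same infinite jet at $p$, so they are equal. The isometry group embeds in the frame bundle as the orbit of a frame; hence $f_t$ is a smooth curve in $G$, with $f_0={\rm Id}$. Its derivative at $t=0$ is a field $X\in{\mathfrak g}$ with $X(p)=\xi(p)$.

For $Y,Z\in{\mathfrak g}$ we have $d(\eta(Y))={\mathcal L}_Y\eta=0$, and then $\eta([Y,Z])=Y(\eta(Z))=0$. Thus $\eta$ defines a Lie algebra homomorphism ${\mathfrak g}\to{\mathbb R}$, with $\eta(X)=1$. It follows that ${\mathfrak g}$ is not semisimple. The last non-zero term of the derived series of its radical is an abelian ideal, invariant under every automorphism of ${\mathfrak g}$. $\bx$

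\vspace{0.2cm}

The next lemma is a twisted form of Bochner's theorem on Killing fields. Results of this type are known in several settings; see Nadel \cite{Na}, Rong \cite{Ro} and B\"ohm--Lafuente \cite{BL}. We give a direct proof of the version we need.

\begin{Lemma}\label{lem4}
If $M$ has negative Ricci curvature, then there is no non-zero $\Gamma$-invariant abelian Lie algebra of Killing fields on $\widetilde M$.
\end{Lemma}
\noindent
{\it Proof:} Let ${\mathfrak a}$ be such an algebra, with basis $X_1,\dots,X_k$, and put $w=X_1\wedge\dots\wedge X_k$.

We first check that $w\not\equiv0$. Choose a point $q$ where $V=\{Y(q):Y\in{\mathfrak a}\}$ has maximal dimension, and choose $Y_1,\dots,Y_l\in{\mathfrak a}$ whose values at $q$ form a basis of $V$. Suppose that $Y\in{\mathfrak a}$ vanishes at $q$. Near $q$ we have $Y=\sum u_iY_i$ with $u_i(q)=0$, so the image of $(\na Y)_q$ lies in $V$. On the other hand, $\na_{Y_i}Y=\na_YY_i=0$ at $q$. A skew-symmetric endomorphism which kills $V$ and has image in $V$ is zero. Hence the Killing field $Y$ has zero 1-jet at $q$, and $Y=0$. This proves that $w(q)\neq0$.

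Each $\gamma\in\Gamma$ multiplies $w$ by a constant. Therefore $|w|\circ\gamma=c(\gamma)|w|$ for a homomorphism $c:\Gamma\to{\mathbb R}_{>0}$. Represent the class $\log c\in H^1(M,{\mathbb R})$ by a harmonic 1-form. A primitive $u$ of its lift is a harmonic function on $\widetilde M$ with $u\circ\gamma=u+\log c(\gamma)$. The continuous function $e^{-u}|w|$ descends to $M$, so it attains a positive maximum at some $p\in\widetilde M$. With $\Delta=\dv\,{\rm grad}$, we get
\begin{equation}\label{max}
\Delta\log|w|\le0\quad\hbox{at }p .
\end{equation}

A change of basis multiplies $w$ by a constant, so we may assume that the $X_i$ are orthonormal at $p$. Put $G_{ij}=g(X_i,X_j)$; then $|w|^2=\det(G_{ij})$. Since the $X_i$ are commuting Killing fields,
$${\rm grad}\,G_{ij}=-2\na_{X_j}X_i,\qquad \tfrac12\Delta\, g(X_i,X_i)=|\na X_i|^2-\Ric(X_i,X_i),$$
with no summation over $i$. Hence, at $p$,
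\begin{equation}\label{bochner}
\Delta\log|w|=\sum_i\Big(|\na X_i|^2-2\sum_j|\na_{X_j}X_i|^2\Big)-\sum_i\Ric(X_i,X_i).
\end{equation}
The functions $G_{ij}$ are constant along every $X_l$, so $\na_{X_j}X_i$ is orthogonal to $X_1,\dots,X_k$. Since $\na X_i$ is skew-symmetric, this implies $|\na X_i|^2\ge2\sum_j|\na_{X_j}X_i|^2$. The right-hand side of (\ref{bochner}) is thus positive, which contradicts (\ref{max}). $\bx$

\begin{theo}\label{th2}
Let $(M,g)$ be a compact Einstein manifold of dimension at least $3$, and let $\eta$ be a closed 1-form of unit length. Suppose that one of the following holds:
\begin{enumerate}
\item[{\rm (a)}] the traceless Ricci tensor of the leaves vanishes;
\item[{\rm (b)}] $\eta$ is harmonic and the leaves have non-positive sectional curvature.
\end{enumerate}
Then $\eta$ is parallel and $g$ is Ricci flat.
\end{theo}
\noindent
{\it Proof of Theorem \ref{th2}:} Write $\Ric=-\La g$ and $\dim M=m+1$. The form $\eta$ has no zeros, so it is not exact, and Myers' theorem gives $\La\ge0$. We first show that $H=0$ and $\dot h=0$. In case (b) this is Proposition \ref{prop2}.

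In case (a), let $h_0$ be the traceless part of $h$ on $\ker\eta$, and put $f=|h_0|^2$. The traceless part of (\ref{ric3}) reads $\dot h_0=-Hh_0$. Together with (\ref{ric1}), this gives
$$\dot f=-2Hf,\qquad \dot H=\La-\frac{H^2}{m}-f .$$
If $f\not\equiv0$, then at a maximum of $f$ we have $H=0$ and $0\ge\ddot f=2f(f-\La)$. In all cases, therefore, $f\le\La$ on $M$. Now
$$0=\int_M\dv(H\xi)\,dV_g=\int_M\Big(\La-f+\frac{m-1}{m}H^2\Big)\,dV_g ,$$
and $m\ge2$, so $H=0$. Lemma \ref{lem1} then gives $\dot h=0$.

In both cases Proposition \ref{prop4} provides a non-zero $\Gamma$-invariant abelian algebra of Killing fields on $\widetilde M$. By Lemma \ref{lem4}, $\La$ cannot be positive. Thus $\La=0$, and $h=0$ by (\ref{einstein}). $\bx$

\vspace{0.2cm}
\noindent
{\bf Proof of Theorem \ref{th1}.} We have $H=0$ by (\ref{hJ}). Under the condition (i), (ii) or (iii), we get $\dot h=0$ from Lemma \ref{lem2}, Proposition \ref{prop1} or Proposition \ref{prop2}, respectively. The leaves are then Einstein by Lemma \ref{lem1}, and Theorem \ref{th2} shows that $\eta$ is parallel and $g$ is Ricci flat.

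On $M\times S^1$, the product metric $g+ds^2$ and the form $\om+\eta\wedge ds$ define a compact Ricci flat almost K\"ahler structure. Sekigawa's theorem \cite{Se} states that a compact Einstein almost K\"ahler manifold of non-negative scalar curvature is K\"ahler. Hence $\om$ is parallel, and $M$ is cok\"ahler. $\bx$

\begin{cor}\label{cor1}
A compact Einstein almost cok\"ahler manifold is cok\"ahler in each of the following cases:
\begin{enumerate}
\item[{\rm (a)}] its CR structure is integrable;
\item[{\rm (b)}] the curvature of the leaves, or that of $M$, satisfies the third condition of Gray \cite{Gr} on $\ker\eta$:
$$R(JX,JY,JZ,JW)=R(X,Y,Z,W);$$
\item[{\rm (c)}] the Jacobi operator $R(\cdot,\xi)\xi$ commutes with $J$.
\end{enumerate}
\end{cor}
\noindent
{\it Proof:} In case (a) the leaves are K\"ahler, so (i) holds. Gray's condition for $R^L$ gives (i) by contraction. Contracting Gray's condition for $R$ over $\ker\eta$ shows that $\Ric-R(\cdot,\xi)\xi$ commutes with $J$; as $g$ is Einstein, this is (c). Finally, (c) is equivalent to (i) by Lemma \ref{lem2}. $\bx$

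\vspace{0.2cm}
\noindent
{\bf Remark 2.} In Proposition \ref{prop4} the Einstein condition and the equation $H=0$ serve only to make $g$ and $\eta$ analytic. The same proof shows that a compact analytic Riemannian manifold of negative Ricci curvature carries no analytic closed 1-form of unit length with $\na_\xi(\na\xi)=0$.

\vspace{0.2cm}

We end with the case that remains open. Suppose that a compact Einstein almost cok\"ahler manifold is not cok\"ahler. Then $\dot B\not\equiv0$ by Theorem \ref{th1} and Lemma \ref{lem2}, so (\ref{main}) forces
$$\int_M\re\big(R^L_{mijk}\bar B_{mj}\bar B_{ik}\big)\,dV_g<0 .$$
The full odd-dimensional conjecture is therefore equivalent to the non-negativity of this one integral on every compact Einstein almost cok\"ahler manifold. We have not been able to control its sign in general.

\end{document}
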